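\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\tm}{{\rm t}}
\newcommand{\Xb}{{\overline{X}}}
\newcommand{\kb}{{\overline{k}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Tame class field theory via symbols on surfaces]
{Tame class field theory over local fields via symbols on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
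\maketitle

\begin{quote}\emph{Abstract.}
Gupta, Krishna and Rathore determined the structure of the kernel of the
reciprocity map for an open subscheme of a smooth projective variety over a local
field. We give a short proof of their theorem, in all dimensions and
characteristics. The passage from the projective to the open case, for which they
use motivic cohomology, is carried out with tame symbols on surfaces, Bertini's
theorem and the divisibility of Jacobians.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $k$ be a non-archimedean local field with residue characteristic $p$.
The unramified class field theory of a smooth projective $k$-scheme $\Xb$ studies
the reciprocity map $\rho_\Xb \colon C(\Xb) = SK_1(\Xb) \to \pi^{\ab}_1(\Xb)$.
For curves, its kernel is divisible by the work of Bloch \cite{Bloch}, Saito
\cite{Saito} and Yoshida \cite{Yoshida}. Jannsen-Saito \cite{JS} (for surfaces) and
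Forr\'e \cite{Forre} (in general) showed that the kernel is the direct sum of a finite
group and a group divisible by all integers prime to $p$.

For a dense open $X \subset \Xb$, the theory was developed by Hiranouchi
\cite{H1}, \cite{H2} in dimension one. Following an idea of Wiesend \cite{Wiesend},
Yamazaki \cite{Yamazaki} defined a tame class group $C^\tm(X)$ in any dimension.
Gupta-Krishna-Rathore \cite{GKR} then extended the theorems of Jannsen-Saito and
Forr\'e to $X$. They identify $C^\tm(X)/m$ with a motivic cohomology group with
compact support, over a possibly imperfect field, and the reciprocity map with an
\'etale realization map. They then bound the cohomology of the singular scheme
$\Xb \setminus X$ by means of the Beilinson-Lichtenbaum theorem, resolution of
singularities or alterations, and finiteness theorems over finite fields. Their
sequel \cite{GKR2} builds on the same method, and we know of no other proof.

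The purpose of this paper is to replace all of these steps by a direct study of
the kernel of $C^\tm(X) \to C(\Xb)$.

\subsection{Main results}
Let $X$ be a dense open subscheme of a smooth projective $k$-scheme $\Xb$.
The class groups and the tame fundamental group are recalled in
\S~\ref{sec:defs} and \S~\ref{sec:rec}. The theorem we reprove is
\cite[Thm.~1.2]{GKR}.

\begin{thm}[Gupta-Krishna-Rathore]\label{thm:main}
There are reciprocity maps
\[
\rho_X \colon C(X) \to \pi^{\ab}_1(X), \qquad
\rho^\tm_X \colon C^\tm(X) \to \pi^{\ab,\tm}_1(X)
\]
with the following properties.
\begin{enumerate}
\item They commute with the surjections $C(X) \to C^\tm(X)$ and
$\pi^{\ab}_1(X) \to \pi^{\ab,\tm}_1(X)$.
\item $\Ker(\rho_X)$ is the direct sum of a finite group and a group $D$ which is
divisible by all integers prime to $p$.
\item When $\dim(X) \le 2$, one can take $D$ divisible by all integers invertible
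in $k$.
\item The statements $(2)$ and $(3)$ are also true for $\Ker(\rho^\tm_X)$.
\item When $\dim(X) \le 1$, the group $\Ker(\rho^\tm_X)$ is divisible.
\end{enumerate}
\end{thm}

We deduce it from the next result. Set
\[
E^\tm(X) = \Ker\bigl(C^\tm(X) \to C(\Xb)\bigr), \qquad
J^\tm(X) = \Ker\bigl(\pi^{\ab,\tm}_1(X) \to \pi^{\ab}_1(\Xb)\bigr).
\]

\begin{thm}\label{thm:boundary}
The map $C^\tm(X) \to C(\Xb)$ is surjective, and the following hold.
\begin{enumerate}
\item $E^\tm(X) = F \oplus D$, where $D$ is divisible and $F$ is finite of order
invertible in $k$.
\item $\rho^\tm_X(D) = 0$ and $\rho^\tm_X(F) = J^\tm(X)$. In particular, $J^\tm(X)$
is finite.
\end{enumerate}
\end{thm}

The surjectivity is known from \cite{GKR}, and part (2) is essentially
\cite[Thm.~1.3]{GKR}. The point is part (1): in \cite{GKR}, the group $E^\tm(X)$ is
described only as a quotient of an infinite direct sum of such groups. We also
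recover \cite[Thm.~1.1, 1.6]{GKR}. Let $\pi^{\ab,\tm}_1(X)_0$ be the kernel of
$\pi^{\ab,\tm}_1(X) \to {\rm Gal}(k^{\ab}/k)$.

\begin{cor}\label{cor:main}
We have the following.
\begin{enumerate}
\item If $X$ is geometrically connected, then $\pi^{\ab,\tm}_1(X)_0$ is the direct sum
of a finite group and $\widehat{\Z}^r$. Here $r$ is the rank of the maximal split
torus in the special fiber of the N\'eron model of ${\rm Alb}(\Xb)$.
\item If ${\rm char}(k) = p$, then $C^\tm(X)/p^n \cong C(\Xb)/p^n$ and
$\pi^{\ab,\tm}_1(X)/p^n \cong \pi^{\ab}_1(\Xb)/p^n$ for all $n \ge 1$.
\end{enumerate}
\end{cor}

As in \cite{GKR}, the class field theory of projective varieties and of
two-dimensional local fields is taken as known. The statements we use are in
\S~\ref{sec:rec} and Theorem~\ref{thm:proj}. We do not treat the separate results
of \cite{GKR} on good reduction and on motivic cohomology.

\subsection{Outline of proofs}
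If $y$ is a point at infinity of a curve $C$ in $X$, there is a natural map
$\lambda_{C,y} \colon K_2(k(y)) \to C^\tm(X)$. In \S~\ref{sec:moving}, we show that
the images of these maps generate $E^\tm(X)$. This was proved in \cite[\S~3]{GKR}
with Bloch's moving lemma for higher Chow groups; we use symbols on a surface instead.

The main step is in \S~\ref{sec:rigid}. Modulo an integer $m$ invertible in $k$, the map
$\lambda_{C,y}$ depends only on the multiplicities with which $C$ meets the geometric
boundary divisors at $y$. On a surface with boundary curve $W$, the reason is that the
$\lambda_{C,y}$ assemble to a homomorphism on $\Pic(W)$, and $\Pic^0(W)$ is
$m$-divisible. Bertini's theorem gives the general case. Hence finitely many groups
$K_2(k(y))/m$, with the points $y$ independent of $m$, generate $E^\tm(X)/m$. Their
orders are bounded by Moore's theorem. The main results follow quickly in
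\S~\ref{sec:end}.

The use of the divisibility of Jacobians is the idea of Suslin's rigidity theorem
\cite{Suslin}. Producing relations among cycles from symbols on a surface is a
familiar device (see, e.g., \cite{KerzSaito}). The results closest to
Theorem~\ref{thm:boundary}(1) are the uniform bound on the motivic cohomology of the
boundary in \cite[\S~7]{GKR}, and Yamazaki's comparison of an open $p$-adic surface
with its compactification \cite[\S~3.3, 4.3]{Yamazaki}. Gazaki-Rathore \cite{GR}
make a similar comparison for Suslin homology. All three use motivic cohomology.

\subsection{Notations}
We may and shall assume that $\Xb$ is connected. We also assume that
$d = \dim(X) \ge 1$, since the case $d = 0$ is local class field theory. Replacing $k$
by $H^0(\Xb, \sO_\Xb)$ changes none of the groups in Theorems~\ref{thm:main}
and~\ref{thm:boundary}, so we take $\Xb$ to be geometrically connected. We put
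$Z = \Xb \setminus X$ and fix an algebraic closure $\kb$ of $k$.

We write $K_n$ for Milnor $K$-theory and $N$ for its norm maps. Residues are
normalized by $\partial\{\pi, u_2, \dots, u_n\} = \{\bar{u}_2, \dots, \bar{u}_n\}$
for a uniformizer $\pi$ and units $u_i$. For an abelian group $A$, we write $A/m$
for $A/mA$.

\section{The tame class group}

In this section, we recall the class groups and define the maps $\lambda_{C,y}$.

\subsection{Recollection of Milnor $K$-theory}
We use three standard facts.

\begin{enumerate}
\item[(K1)] For a finite morphism $C' \to C$ of regular integral curves and a closed
point $y \in C$, one has $\partial_y \circ N = \sum_{y' \mapsto y} N \circ \partial_{y'}$.
On a regular projective curve over a field $L$, one has
$\sum_y N_{L(y)/L} \circ \partial_y = 0$ \cite[\S~7.4]{GS}.

\item[(K2)] Let $x$ be a closed point of a normal surface $S$ over $k$ and let
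$\xi \in K_3(k(S))$. Then
$\sum_{\Gamma, y} N_{k(y)/k(x)} \partial_y \partial_\Gamma \xi = 0$. Here $\Gamma$
runs over the prime divisors of $S$, and $y$ over the points above $x$ of the
normalization of $\Gamma$ \cite[Prop.~1]{Kato86}.

\item[(K3)] For a local field $L$, the group $K_2(L)$ is the direct sum of a divisible
group and a copy of the finite group $\mu(L)$ of roots of unity (Moore's theorem,
\cite[Chap.~IX, \S~4]{FV}). If $L'/L$ is finite and $m$ is invertible in $L$, then
$N \colon K_2(L')/m \to K_2(L)/m$ is surjective.
\end{enumerate}

The last assertion is clear if $L'/L$ is purely inseparable. In the separable case, the
isomorphism $K_2(L)/m \cong H^2(L, \mu_m^{\otimes 2})$ of \cite{Tate} and local
duality identify $N$ with the dual of the inclusion
$H^0(L, \Z/m(-1)) \subset H^0(L', \Z/m(-1))$.

\subsection{The class groups}\label{sec:defs}
A \emph{curve over $\Xb$} is a regular integral projective $k$-curve $C$ with a
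$k$-morphism $\nu \colon C \to \Xb$ whose image meets $X$. We put
$C_\infty = \nu^{-1}(Z)$, and call $(C,y)$ a \emph{branch} if $y \in C_\infty$.
Let $\sC(X)$ be the set of normalizations of those closed integral curves in $\Xb$
which meet $X$.

Let $k(C)_y$ be the completion of $k(C)$ at $y$, with uniformizer $\pi$ and valuation
$v_y$. An element $\alpha$ of $K_2(k(C))$ or of $K_2(k(C)_y)$ is \emph{unramified} at
$y$ if $\partial_y \alpha = 0$. It then has a \emph{value}
$\alpha(y) = \partial_y(\{\pi\} \cdot \alpha) \in K_2(k(y))$, and
\begin{equation}\label{eq:value}
\partial_y(\{g\} \cdot \alpha) = v_y(g)\, \alpha(y) \quad \text{for all } g \ne 0.
\end{equation}
We call $\alpha$ \emph{trivial} at $y$ if it is unramified with value zero.
By weak approximation, an element of $K_2(k(C))$ can have arbitrarily prescribed
residues on $C_\infty$, and an element unramified on $C_\infty$ can have arbitrarily
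prescribed values there.

The idele class group is
\[
C(X) = \Coker\Bigl( \bigoplus_{C \in \sC(X)} K_2(k(C)) \to
\bigoplus_{x \in X_{(0)}} k(x)^\times \ \oplus
\bigoplus_{C \in \sC(X),\, y \in C_\infty} K_2(k(C)_y) \Bigr),
\]
where the map is given by the norms of the residues and by the completion maps.
The tame class group $C^\tm(X)$ is the quotient of $\bigoplus_x k(x)^\times$ by the
images of those $\alpha \in K_2(k(C))$, $C \in \sC(X)$, which are trivial on $C_\infty$.

Let $U_y \subset K_2(k(C)_y)$ be the group of trivial elements. By the approximation
property above, $C^\tm(X)$ is the quotient of $C(X)$ by the images of all $U_y$.
The group $U_y$ is generated by the symbols $\{u,g\}$ with $u \equiv 1 \bmod \pi$
\cite[Prop.~7.1.7]{GS}. By Hensel's lemma, $U_y$ is divisible by all integers
invertible in $k$. Hence so is the kernel of $C(X) \to C^\tm(X)$.

\subsection{Symbols at infinity}
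Let $C$ be a curve over $\Xb$. For a closed point $x \in C \setminus C_\infty$ and
$a \in k(x)^\times$, let $[x,a] \in C^\tm(X)$ be the class of $N_{k(x)/k(\nu(x))}(a)$.
For $\alpha \in K_2(k(C))$, put
\[
\delta_C(\alpha) = \sum_{x \notin C_\infty} [x, \partial_x \alpha] \in C^\tm(X).
\]
Let $C' \to C$ be a finite morphism of curves over $\Xb$, with ramification indices
$e_{y'}$. By (K1), we have $\delta_{C'} = \delta_C \circ N$. If $\alpha$ is unramified
on $C'_\infty$, then $N\alpha$ is unramified on $C_\infty$. In that case, (K1),
\eqref{eq:value} and the projection formula give
\begin{equation}\label{eq:normvalue}
(N\alpha)(y) = \sum_{y' \mapsto y} e_{y'}\, N(\alpha(y')).
\end{equation}
The next lemma is in \cite[\S~2.3]{Yamazaki}.

\begin{lem}\label{lem:trivial}
If $\alpha \in K_2(k(C))$ is trivial on $C_\infty$, then $\delta_C(\alpha) = 0$.
\end{lem}
\begin{proof}
If $\nu$ is constant, this is the second part of (K1). Otherwise $C$ is finite over
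a member of $\sC(X)$, on which $N\alpha$ is trivial at infinity by \eqref{eq:normvalue}.
\end{proof}

It follows that there are unique homomorphisms
$\lambda_{C,y} \colon K_2(k(y)) \to C^\tm(X)$ with
\begin{equation}\label{eq:lambda}
\delta_C(\alpha) = \sum_{y \in C_\infty} \lambda_{C,y}(\alpha(y))
\quad \text{for all $\alpha$ unramified on $C_\infty$}.
\end{equation}
Let $E \subset C^\tm(X)$ be the subgroup generated by the images of $\lambda_{C,y}$
for all branches, and let $Q = C^\tm(X)/E$. In the same way, there are unique
homomorphisms $\sigma_{C,y} \colon k(y)^\times \to Q$ with
\begin{equation}\label{eq:sigma}
\delta_C(\alpha) + \sum_{y \in C_\infty} \sigma_{C,y}(\partial_y \alpha) = 0
\ \text{ in } Q \quad \text{for all } \alpha \in K_2(k(C)).
\end{equation}
For a finite morphism of branches $(C',y') \to (C,y)$, the formula
\eqref{eq:normvalue} and (K1) give
\begin{equation}\label{eq:norm}
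\lambda_{C',y'} = e_{y'}\, \lambda_{C,y} \circ N, \qquad
\sigma_{C',y'} = \sigma_{C,y} \circ N.
\end{equation}
For a singular integral curve, $\delta$, $\lambda$ and $\sigma$ will refer to its
normalization.

\subsection{Relations coming from surfaces}\label{sec:surf}
Let $S$ be a normal integral projective $k$-surface with a morphism to $\Xb$ whose
image meets $X$. We always write $B \subset S$ for the inverse image of $Z$.
For $g \in k(S)^\times$, let $B(g)$ be the set of points of $B$ at which $g$ is not
a unit. Summing (K2) over the closed points of $S \setminus B$, we get
\begin{equation}\label{eq:surface}
\sum_{\Gamma \not\subset B} \delta_\Gamma(\partial_\Gamma \xi) = 0
\quad \text{for all } \xi \in K_3(k(S)).
\end{equation}
We shall apply this to symbols $\{g,f,b\}$. Recall that
$\partial_\Gamma\{g,f,b\} = v_\Gamma(g)\{f,b\}$ when $f$ and $b$ are units along
$\Gamma$.

\section{Generators of $E^\tm(X)$}\label{sec:moving}

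The goal of this section is to show that $Q \cong C(\Xb)$, so that $E = E^\tm(X)$.

\begin{lem}\label{lem:slice}
Let $A$ be a regular local ring of dimension $n \ge 1$, let $0 \ne f \in A$, and let
$\ell$ be a line in the tangent space of $A$. There is a prime $\fp$ not containing $f$
such that $A/\fp$ is a discrete valuation ring with tangent line $\ell$.
\end{lem}
\begin{proof}
We may assume $n \ge 2$. Choose regular parameters $t_1, \dots, t_n$ such that
$t_2, \dots, t_n$ vanish on $\ell$. The prime elements $t_n + t_1^j$, $j \ge 2$, are
pairwise non-associated, so one of them does not divide $f$. Pass to the quotient by
this element and use induction.
\end{proof}

\begin{lem}\label{lem:twocurves}
Let $C_1, C_2$ be closed integral curves in $Y = \Xb \times \P^n$, not contained in
$Z \times \P^n$. Suppose that both pass through a point $s \in Z \times \P^n$ and are
regular there, with distinct tangent lines. Then $\sigma_{C_1,s} = \sigma_{C_2,s}$.
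\end{lem}
\begin{proof}
Let $\fp_i \subset A = \sO_{Y,s}$ be the ideal of $C_i$. As $\fp_1 + \fp_2$ is the
maximal ideal, the ring $A/(\fp_1 \cap \fp_2) = A/\fp_1 \times_{k(s)} A/\fp_2$ has
embedding dimension two. So $\fp_1 \cap \fp_2$ contains all but two members of a
regular system of parameters. Thus both curves lie on a closed integral surface
which is regular at $s$. Blow up the finite scheme $(C_1 \cap C_2) \setminus \{s\}$
on this surface and normalize. We get a surface $S$ as in \S~\ref{sec:surf}, on which
(the strict transforms of) $C_1$ and $C_2$ meet only at $s$, and transversally.

A local equation of $C_i$ at $s$ can be chosen to be a unit on any given finite set
disjoint from $C_i$, because invertible ideals of semilocal rings are principal.
Choose such an equation $u_1$ of $C_1$ which is a unit on
$(C_2 \cap B) \setminus \{s\}$ and at some point of each curve in $B$. Then $B(u_1)$ is
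finite and meets $C_2$ only at $s$. So we can choose an equation $u_2$ of $C_2$ with
$B(u_2)$ finite and $B(u_1) \cap B(u_2) = \{s\}$. Given $a \in k(s)^\times$, choose
$b \in k(S)^\times$ which is a unit on $B(u_1) \cup B(u_2)$ and has $b(s) = a$.

Let $\xi = \{u_1, u_2, b\}$. At any point of $B \setminus \{s\}$, two of its entries
are units, so every $\partial_\Gamma \xi$ is unramified above that point. Among the
divisors through $s$, only $C_1$ and $C_2$ contribute. They give $\{u_2,b\}$ and
$-\{u_1,b\}$, whose residues at $s$ are $a$ and $a^{-1}$. Now \eqref{eq:surface} and
\eqref{eq:sigma} yield $\sigma_{C_1,s}(a) = \sigma_{C_2,s}(a)$.
\end{proof}

\begin{prop}\label{prop:moving}
The sequence $0 \to E \to C^\tm(X) \to C(\Xb) \to 0$ is exact.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:trivial} applied to $\Xb$, the image of $\delta_C(\alpha)$ in
$C(\Xb)$ is $-\sum_{y \in C_\infty} [y, \partial_y \alpha]$. So we have a map
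$\varpi \colon Q \to C(\Xb)$, and $\varpi(\sigma_{C,y}(a)) = [y,a]$. We construct its
inverse.

For each closed point $z \in Z$, use Lemma~\ref{lem:slice} to choose an integral curve
$C_z \not\subset Z$ in $\Xb$ which passes through $z$ and is regular there. Put
$\sigma_z = \sigma_{C_z,z}$. We claim that
\begin{equation}\label{eq:indep}
\sigma_{C,y} = \sigma_z \circ N_{k(y)/k(z)}
\quad \text{for every branch $(C,y)$ with } \nu(y) = z.
\end{equation}
Indeed, $\nu$ and an embedding $C \subset \P^n$ together embed $C$ in
$\Xb \times \P^n$. The scheme $C_z \times \P^n$ is regular at $y$, of dimension at
least two. By Lemma~\ref{lem:slice}, it contains a curve
$C' \not\subset Z \times \P^n$ which is regular at $y$ and not tangent to $C$ there.
This curve is finite over $C_z$. Lemma~\ref{lem:twocurves} and \eqref{eq:norm} give
$\sigma_{C,y} = \sigma_{C',y} = \sigma_z \circ N$, as claimed.

Let $\psi \colon \bigoplus_{x \in \Xb_{(0)}} k(x)^\times \to Q$ be the canonical map
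at the points of $X$, and $\sigma_z$ at $z \in Z$. By \eqref{eq:sigma} and
\eqref{eq:indep}, it kills the boundary of $K_2(k(C))$ for every curve $C$ over $\Xb$.

It remains to consider an integral curve $\Gamma_0 \subset Z$ and
$\beta \in K_2(k(\Gamma_0))$. Lemma~\ref{lem:slice}, applied at the generic point of
$\Gamma_0$, gives an integral surface in $\Xb$ which contains $\Gamma_0$, is regular
at that point, and does not lie in $Z$. Let $S$ be its normalization. By weak
approximation, some $\xi \in K_3(k(S))$ has residue $\beta$ along $\Gamma_0$ and
residue zero along all other curves in $B$. By (K2), the boundary of $\beta$ is minus
the sum of the boundaries of the $\partial_\Gamma \xi$ with $\Gamma \not\subset B$.
Hence $\psi$ kills it. So $\psi$ factors through $C(\Xb)$, and it is inverse to
$\varpi$ on generators.
\end{proof}

\section{Structure of $E^\tm(X)$}\label{sec:rigid}

In this section, we prove Theorem~\ref{thm:boundary}(1). We fix an integer $m \ge 1$
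invertible in $k$ and set
\[
M = \varinjlim_L \Hom(K_2(L), E/m),
\]
where $L$ runs over the finite extensions of $k$ in $\kb$ and the transition maps are
composition with the norms. The group $M$ is killed by $m$. By (K3), each of its
elements has a well-defined image, which is a subgroup of $E/m$.

A \emph{geometric branch} is a branch $(C,y)$ for the pair $X_\kb \subset \Xb_\kb$.
Over a sufficiently large $L$, it has a model $(C_L, y)$ with $y$ rational, and this
model is a branch over $k$. By \eqref{eq:norm}, the maps $\lambda_{C_L,y}$ define an
element of $M$. We denote it by $\lambda_{C,y}$.

\subsection{Rigidity on a surface}
The following lemma is the heart of the proof.

\begin{lem}\label{lem:rigid}
Let $S$ be a smooth connected projective surface over $\kb$ with a morphism to
$\Xb_\kb$ whose image meets $X_\kb$. Let $W_1, \dots, W_r$ be the integral curves
contained in $B$. There are $\lambda_1, \dots, \lambda_r \in M$ such that
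\[
\lambda_{C,y} = \sum_j (C \cdot W_j)_y \, \lambda_j
\]
for every smooth connected closed curve $C \subset S$ not contained in $B$ and every
$y \in C \cap B$.
\end{lem}
\begin{proof}
Let $W = \bigcup_j W_j$, with its reduced structure. Let $G \subset \kb(S)^\times$ be
the group of functions which are units at the generic points of $W$. For a closed
point $z \in B$, define a homomorphism $\Lambda_z \colon G \to M$ by
\[
\Lambda_z(g) = \sum_\Gamma v_\Gamma(g) \sum_{y \mapsto z} \lambda_{\Gamma,y},
\]
where $y$ runs over the points above $z$ of the normalization of $\Gamma$. It has
three properties.
\begin{enumerate}
\item[(a)] $\Lambda_z(g) = 0$ if $g$ is a unit at $z$.
\item[(b)] $\sum_{z} \Lambda_z(g) = 0$ for all $g \in G$.
\item[(c)] $\Lambda_z(g) = 0$ if the rational function $g|_W$ is equal to $1$.
\end{enumerate}
Property (a) is clear. For (b), apply \eqref{eq:lambda} to the constants
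$\alpha \in K_2(L)$, with $L$ large. This shows that
$\sum_y \lambda_{\Gamma,y} = 0$ for each $\Gamma \not\subset B$.

To prove (c), let $T$ be the finite set consisting of $z$, the points of $B(g)$ and the
isolated points of $B$. Descend $S$, $g$, the components of ${\rm div}(g)$ and their
normalizations to a finite extension $L/k$. Take $L$ so large that the points of $T$,
and the points above them on these normalizations, are rational. Given
$a, b \in L^\times$, choose $f \in L(S)$ regular on $T$, with $f(z) = a$ and $f = 1$
on $T \setminus \{z\}$. Put $\xi = \{g,f,b\}$. Let $\Gamma \not\subset B$ be a prime
divisor, and $y$ a point of its normalization above $w \in B$.
\begin{itemize}
\item If $w \notin T$, then $g$ is a unit at $w$ and $g(w) = 1$. So
$\partial_\Gamma \xi = -v_\Gamma(f)\{g,b\}$ is trivial at $y$.
\item If $w \in T$, then $f$ is a unit at $w$. So
$\partial_\Gamma \xi = v_\Gamma(g)\{f,b\}$ is unramified at $y$. Its value is
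$v_\Gamma(g)\{a,b\}$ if $w = z$, and zero otherwise.
\end{itemize}
By \eqref{eq:lambda}, the identity \eqref{eq:surface} now says that $\Lambda_z(g)$
vanishes on $\{a,b\}$. These symbols generate $K_2(L)$, so (c) follows.

The restriction $G \to \prod_j \kb(W_j)^\times$ is surjective. Moreover, an element of
the target has a lift which is a unit at $z$, provided that $z \notin W$ or that the
element is a unit of $\sO_{W,z}$. One sees this in the semilocal ring of $S$ at $z$ and
the generic points of $W$. By (a) and (c), it follows that $\Lambda_z = 0$ for
$z \notin W$, and that for $z \in W$ the element $\Lambda_z(g)$ depends only on the germ
at $z$ of the Cartier divisor of $g|_W$.

The group of Cartier divisors on the curve $W$ is the direct sum of these groups of
germs. So the $\Lambda_z$ define a homomorphism on it. By (b), this descends to
\[
\Lambda \colon \Pic(W) \to M.
\]
The multidegree $\Pic(W) \to \Z^r$ is surjective. Its kernel is the group of
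$\kb$-points of a successive extension of an abelian variety and copies of
${\mathbb G}_m$ and ${\mathbb G}_a$ \cite[\S~9.2]{BLR}, and is thus $m$-divisible.
As $mM = 0$, we get $\Lambda = \sum_j \deg_{W_j}(-)\, \lambda_j$ for some
$\lambda_j \in M$.

Finally, let $g \in G$ be a local equation of $C$ at $y$. Then
$\Lambda_y(g) = \lambda_{C,y}$, and the germ at $y$ of the divisor of $g|_W$ has degree
$(C \cdot W_j)_y$ on $W_j$.
\end{proof}

\subsection{Rigidity in general}
We pass to arbitrary dimension with a standard Bertini argument (cf.~\cite{AK}).

\begin{lem}\label{lem:bertini}
Let $Y$ be a smooth connected projective variety over $\kb$ of dimension $e \ge 2$,
and let $\Gamma \subset Y$ be a smooth closed curve, possibly disconnected. Let
$V \subset Y$ be a closed subset with $V \cap \Gamma$ finite, and let
$V_1, \dots, V_r$ be its components of codimension one. Then $\Gamma$ lies on a smooth
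connected closed surface $S \subset Y$ such that the one-dimensional irreducible
components of $S \cap V$ are the sets $S \cap V_i$.
\end{lem}
\begin{proof}
We may assume $e \ge 3$. Choose $n$ such that $\sI_\Gamma(n-1)$ is globally generated.
Then the sections of $\sI_\Gamma(n)$ generate it and define an immersion of
$Y \setminus \Gamma$. Let $H$ be the zero scheme of a general section. By Bertini's
theorems \cite[Thm.~6.3]{Jou}, $H \setminus \Gamma$ is smooth and each
$(H \cap V_i) \setminus \Gamma$ is irreducible. As $H \cap V_i$ has no isolated points,
it is irreducible too.

Being singular at a given point of $\Gamma$ imposes $e - 1 > \dim(\Gamma)$ independent
linear conditions on the section. So $H$ is smooth. It is connected because it is
ample. It contains no component of $V$ of positive dimension, so the components of
$H \cap V$ of codimension one in $H$ are the $H \cap V_i$. We conclude by induction
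on $e$.
\end{proof}

Let $Z_1, \dots, Z_r$ be the prime divisors of $\Xb_\kb$ contained in $Z_\kb$. For
each $i$, choose a curve which crosses $Z_i$ transversally at a smooth point of
$(Z_\kb)_{\rm red}$. We obtain geometric branches $(C_i,y_i)$, independent of $m$,
such that $\ord_{y_i}(\nu^* Z_j)$ is $1$ for $j = i$ and $0$ otherwise.

\begin{prop}\label{prop:rigid}
For every geometric branch $(C,y)$, one has
\[
\lambda_{C,y} = \sum_{i} \ord_y(\nu^* Z_i)\, \lambda_{C_i,y_i} \quad \text{in } M.
\]
\end{prop}
\begin{proof}
Embed $\Gamma = C \sqcup C_1 \sqcup \dots \sqcup C_r$ in some $\P^n$, and hence in
$Y = \Xb_\kb \times \P^n$. Let $S$ be given by Lemma~\ref{lem:bertini} for
$V = Z_\kb \times \P^n$. The pull-back of $Z_i$ to $S$ is a multiple of an integral
curve $W_i$. It equals $W_i$, because it meets $C_i$ at $y_i$ with multiplicity one.
The $W_i$ are distinct, and they are all the integral curves in $B$.
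Lemma~\ref{lem:rigid} applied to $(C_i,y_i)$ gives $\lambda_i = \lambda_{C_i,y_i}$.
Applied to $(C,y)$, it gives the formula.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}(1)}
We need a well-known lemma on abelian groups (cf.~\cite[Lem.~7.7, 7.8]{JS} and
\cite[\S~8]{GKR}). For a set $\Sigma$ of primes, let $I_\Sigma$ be the set of positive
integers whose prime factors lie in $\Sigma$.

\begin{lem}\label{lem:group}
An abelian group $A$ is the direct sum of a finite group and a group divisible by all
$n \in I_\Sigma$ if and only if the orders $|A/n|$, $n \in I_\Sigma$, are bounded.
\end{lem}
\begin{proof}
Necessity is clear. Conversely, choose $n \in I_\Sigma$ with $|A/n|$ maximal and put
$D = nA$. Then $n'D = D$ for all $n' \in I_\Sigma$. In particular $nA = nD$, so $A$
is generated by $D$ and the $n$-torsion of $A$. The $\Sigma$-primary torsion subgroup
of $D$ is divisible, so it has a complement $F$ in that of $A$. Then $A = F \oplus D$,
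and $F \cong A/n$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(1)]
By Proposition~\ref{prop:moving}, the map $C^\tm(X) \to C(\Xb)$ is surjective with
kernel $E$. Let $(C,y)$ be a branch over $k$. Normalizing a component of
$(C_\kb)_{\rm red}$, we get a geometric branch $(C',y')$ above it. For large $L$, the
function field of $C'_L$ is a compositum of $k(C)$ and $L$. Separable constant
extensions are unramified, so the ramification index of $C'_L \to C$ at $y'$ is a
power of the characteristic exponent of $k$. In particular, it is prime to $m$. By
\eqref{eq:norm} and (K3), $\lambda_{C,y}$ and $\lambda_{C',y'}$ have the same image
in $E/m$.

Proposition~\ref{prop:rigid} now shows that the images of the $\lambda_{C_i,y_i}$
generate $E/m$. Let $L/k$ be a finite extension over which all $(C_i,y_i)$ are defined.
It does not depend on $m$, and (K3) gives
\[
|E/m| \le |\mu(L)|^r
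\]
for every $m$ invertible in $k$. If ${\rm char}(k) = p$, then all the groups
$K_2(k(y))$ are $p$-divisible by (K3), and hence so is $E$. So the bound holds for all
$m \ge 1$ in either characteristic. Lemma~\ref{lem:group} gives $E = F \oplus D$ with
$F$ finite and $D$ divisible. If ${\rm char}(k) = p$, then $F$ is $p$-divisible, so
its order is prime to $p$.
\end{proof}

\section{The reciprocity maps and end of proofs}\label{sec:end}

In this section, we recall the construction of the reciprocity maps and complete the
proofs of the main results.

\subsection{The reciprocity maps}\label{sec:rec}
Let $C$ be a regular integral projective curve over $k$ and $y \in C$ a closed point.
Write $G_y$ for the abelianized absolute Galois group of $k(C)_y$. We use the
following classical facts.

\begin{enumerate}
\item[(R1)] Kato's reciprocity map $\rho_y \colon K_2(k(C)_y) \to G_y$ lifts the
composite of $\partial_y$ with the reciprocity map of the local field $k(y)$.
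A character of $G_y$ is unramified if and only if it kills $\rho_y(\Ker \partial_y)$
(\cite[\S~3]{Kato80}, \cite[Chap.~I, Thm.~3.1]{Saito}).
\item[(R2)] One has $\sum_y \chi(\rho_y(\alpha)) = 0$ for every $\alpha \in K_2(k(C))$
and every character $\chi$ of the absolute Galois group of $k(C)$
(\cite[Chap.~I, \S~5]{KS}, \cite[Chap.~II, Prop.~1.2]{Saito}).
\end{enumerate}

It follows that the reciprocity maps of the fields $k(x)$ and $k(C)_y$ add up to a
homomorphism $\rho_X \colon C(X) \to \pi^{\ab}_1(X)$.

The group $\pi^{\ab,\tm}_1(X)$ is the quotient of $\pi^{\ab}_1(X)$ by the closed
subgroup $P$ generated by the images of the wild inertia subgroups of the $G_y$, for
$C \in \sC(X)$ and $y \in C_\infty$. The wild inertia subgroup is trivial if
${\rm char}(k) = 0$, and is the pro-$p$ part of the inertia subgroup otherwise.
Accordingly, $P$ is trivial or pro-$p$.

The group $\rho_y(U_y)$ lies in the inertia subgroup by (R1), and it is divisible by
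all integers invertible in $k$. So it lies in the wild inertia subgroup. Hence $\rho_X$
induces $\rho^\tm_X \colon C^\tm(X) \to \pi^{\ab,\tm}_1(X)$, which proves
Theorem~\ref{thm:main}(1). Since $C^\tm(X)$ is generated by the groups $k(x)^\times$,
the map $\rho^\tm_X$ is compatible with $\rho_\Xb$.

\subsection{Proof of Theorem~\ref{thm:boundary}(2)}
Write $E = F \oplus D$ as in part (1). A profinite group has no nonzero divisible
subgroup, so $\rho^\tm_X(D) = 0$. Thus $\rho^\tm_X(E) = \rho^\tm_X(F)$ is a finite,
hence closed, subgroup of $J^\tm(X)$.

Let $\chi$ be a continuous character of $\pi^{\ab,\tm}_1(X)$ which kills this
subgroup. For $C \in \sC(X)$ and $y \in C_\infty$, the image of
$\Ker(\partial_y) \subset K_2(k(C)_y)$ in $C^\tm(X)$ is the image of $\lambda_{C,y}$,
and so lies in $E$. By (R1), $\chi$ is unramified at all these branches. Now, a finite
\'etale cover of $X$ extends to an \'etale cover of the regular scheme $\Xb$ as soon as
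its pull-back extends to an \'etale cover of $C$ for every $C \in \sC(X)$
\cite[Prop.~4.1]{KerzSchmidt}. So $\chi$ kills $J^\tm(X)$. By Pontryagin duality,
$\rho^\tm_X(F) = J^\tm(X)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Here is what we use about the projective case.

\begin{thm}\label{thm:proj}
Let $\Xb$ be smooth, projective and geometrically connected of dimension $d$ over $k$.
\begin{enumerate}
\item {\rm (\cite[Thm.~5.4]{Forre})} $\Ker(\rho_\Xb)$ is the direct sum of a finite
group and a group divisible by all integers prime to $p$.
\item {\rm (\cite[Thm.~1.8]{JS})} If $d = 2$, the second summand can be taken
divisible by all integers invertible in $k$.
\item {\rm (\cite[Chap.~II, Thm.~4.1, 5.1]{Saito}, \cite[Thm.~5.1]{Yoshida})}
If $d = 1$, then $\Ker(\rho_\Xb)$ is divisible, and the kernel of the norm
$C(\Xb) \to k^\times$ has finite image under $\rho_\Xb$.
\end{enumerate}
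\end{thm}

\begin{proof}[Proof of parts $(2)$, $(3)$ and $(4)$ of Theorem~\ref{thm:main}]
Let $F_0 = \Ker(F \to J^\tm(X))$. Theorem~\ref{thm:boundary} and the snake lemma give
an exact sequence
\begin{equation}\label{eq:kernels}
0 \to F_0 \oplus D \to \Ker(\rho^\tm_X) \to \Ker(\rho_\Xb) \to 0.
\end{equation}
Let $m$ be invertible in $k$. We claim that
$\Ker(\rho_X)/m \to \Ker(\rho^\tm_X)/m$ is injective. Suppose that
$a \in \Ker(\rho_X)$ maps to $m\bar{b}$ with $\bar{b} \in \Ker(\rho^\tm_X)$. As the
kernel of $C(X) \to C^\tm(X)$ is $m$-divisible, $\bar{b}$ has a lift $b \in C(X)$ with
$a = mb$. Then $\rho_X(b)$ lies in $P$ and is killed by $m$, so it is zero. This proves
the claim. Together with \eqref{eq:kernels}, it yields
\[
|\Ker(\rho_X)/m| \ \le \ |\Ker(\rho^\tm_X)/m| \ \le \ |F_0| \cdot |\Ker(\rho_\Xb)/m|.
\]
We conclude by Theorem~\ref{thm:proj} and Lemma~\ref{lem:group}.
\end{proof}

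\begin{proof}[Proof of part $(5)$ of Theorem~\ref{thm:main}]
Let $d = 1$. If ${\rm char}(k) = p$, the outer terms of \eqref{eq:kernels} are
$p$-divisible, and hence so is $\Ker(\rho^\tm_X)$.

For $m$ invertible in $k$, we follow Hiranouchi \cite[\S~4]{H2} (see
\cite{H1} and \cite[\S~3.2, 4.2]{Yamazaki} in characteristic zero). With
$j \colon X \to \Xb$ the inclusion, there is an exact localization sequence in \'etale
cohomology
\[
H^2(k(X), \mu_m^{\otimes 2}) \to
\bigoplus_{x \in \Xb_{(0)}} H^3_x(\Xb, j_!\mu_m^{\otimes 2}) \to
H^3_c(X, \mu_m^{\otimes 2}).
\]
The summand at $x$ is $k(x)^\times/m$ for $x \in X$, and is
$H^2(k(X)_x, \mu_m^{\otimes 2})$ for $x \in Z$. By the Merkurjev-Suslin theorem, the
cokernel of the first arrow is therefore $C(X)/m$. Duality identifies the last term with
$\pi^{\ab}_1(X)/m$ and the induced map with $\rho_X$. Passing to the tame quotients
changes neither group modulo $m$. So $C^\tm(X)/m \to \pi^{\ab,\tm}_1(X)/m$ is
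injective for every $m$ invertible in $k$.

By Theorem~\ref{thm:proj}(3) and the finiteness of $J^\tm(X)$, the image of
$\rho^\tm_X$ is an extension of a subgroup of $k^\times$ by a finite group. So its
torsion subgroup is finite. Let $t$ be the largest divisor of the order of this torsion
subgroup which is invertible in $k$. Given $a \in \Ker(\rho^\tm_X)$, the injectivity
modulo $mt$ lets us write $a = mtb$. Then $\rho^\tm_X(b)$ has finite order invertible
in $k$, so it is killed by $t$. Hence $a = m(tb)$ with $tb \in \Ker(\rho^\tm_X)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:main}}
By \cite[Thm.~1.1]{Yoshida}, the group $\pi^{\ab}_1(\Xb)_0$ is an extension of
$\widehat{\Z}^r$ by a finite group, with $r$ as in the corollary. As $J^\tm(X)$ is
finite, the same is true of $\pi^{\ab,\tm}_1(X)_0$. The extension splits because
$\widehat{\Z}^r$ is a free profinite abelian group. This proves (1). Part (2) holds
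because both maps are surjective and their kernels $E^\tm(X)$ and $J^\tm(X)$ are
$p$-divisible, by Theorem~\ref{thm:boundary}. \qed

\end{document}
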